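\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\let\Ga=\Gamma
\let\ga=\gamma
\let\Da=\Delta
\let\lam=\lambda

\begin{document}

\title{Ergodic automorphisms in ergodic actions of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a polycyclic-by-finite group $\Ga$ act by automorphisms on a compact metrizable group $K$ with the descending chain condition, for instance expansively. We prove that $\Ga$ contains an ergodic automorphism of $K$ if and only if it contains one of the largest Lie quotient of $K$. In that case a whole coset of a subgroup of finite index consists of ergodic automorphisms. If $\Ga$ is nilpotent and ergodic, its non-ergodic elements lie in the kernels of finitely many non-zero homomorphisms to $\Z$. Conversely, among finitely generated linear or solvable groups, the existence of an ergodic automorphism in every ergodic finitely generated action characterizes polynomial growth.
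\end{abstract}

\section{Introduction}

Throughout, compact groups are metrizable, and a countable group $\Ga$ acts on a compact group $K$ by continuous automorphisms. The group $K$ need not be abelian, connected or finite-dimensional. A subgroup is called invariant if $\Ga$ preserves it, and finite groups count as Lie groups.

\begin{definition}
The action is \emph{ergodic} if every invariant Borel set has Haar measure $0$ or $1$. It is \emph{distal} if the identity is not in the orbit closure of any other point. An element $\ga\in\Ga$ is ergodic, or distal, if the group it generates is.
\end{definition}

A group which contains an ergodic automorphism is ergodic. We are concerned with the converse, which is one of the two local to global correspondences studied by Raja in \cite{Ra1}. Its prototype is the following result of \cite{Be}.

\medskip
\noindent{\bf Berend's Theorem:} An ergodic commutative group of automorphisms of a compact connected finite-dimensional abelian group contains an ergodic automorphism.
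\medskip

For the same compact groups, this was extended to nilpotent $\Ga$ in \cite{Ra1}, and to solvable $\Ga$ under a hereditary ergodicity assumption by Bergelson and Gorodnik \cite{BG}. An example in \cite{Ra1} shows that some assumption is needed for solvable groups.

For general $K$ a finiteness condition is unavoidable, even when $\Ga=\Z^2$ (see \cite{Ra2}). Indeed, for each cyclic subgroup of $\Z^2$ take an ergodic action which is trivial on that subgroup, and form the product of these actions. The standard finiteness conditions are the following.

\begin{definition}
The action is \emph{finitely generated} if $K$ is equivariantly isomorphic to a closed shift-invariant subgroup of $G^\Ga$ for some compact Lie group $G$. It satisfies the \emph{descending chain condition} (DCC) if every decreasing sequence of closed invariant subgroups is eventually constant.
\end{definition}

For abelian $K$ these say that the dual $\Z\Ga$-module is finitely generated, respectively Noetherian. For polycyclic-by-finite $\Ga$ the two conditions are equivalent, and every expansive action satisfies them (\cite{KS}, \cite[Section 4]{Sc}).

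When $\Ga=\Z^d$, $K$ is abelian and the DCC holds, ergodic automorphisms can be found by means of associated prime ideals \cite[Section 6]{Sc}. Raja \cite{Ra2} treated $\Z^d$-actions on arbitrary compact groups, assuming the DCC only for the centralizer of the action. As far as we know, the earlier results for non-commutative $\Ga$ all concern finite-dimensional $K$, where the question is one about eigenvalues of matrices.

In this article we settle the question for all polycyclic-by-finite groups and all compact groups with the DCC. Such an action has a largest invariant Lie quotient $T=K/K_0$. We show that $\Ga$ always contains automorphisms which are ergodic on $K_0$, and that the only obstruction to ergodicity on $K$ lies in $T$. More precisely, $\Ga$ contains an ergodic automorphism if and only if $T$ is a torus and $\Ga$ is ergodic on each of its invariant subtori (Theorem \ref{main}). In particular, every ergodic action on a totally disconnected group contains an ergodic automorphism.

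For nilpotent $\Ga$ there is no obstruction, and we obtain the analogue of the finitely many exceptional hyperplanes of a $\Z^d$-action (Theorem \ref{nil}). It follows that the decomposition of the action into an ergodic and a distal part is that of a single automorphism.

We then prove a converse. A finitely generated group which is virtually solvable or non-amenable has an ergodic automorphism in each of its ergodic finitely generated actions only if it is virtually nilpotent (Theorem \ref{conv}). We do not know whether this holds for the remaining amenable groups.

The main difficulty is that the periodic characters of a single automorphism do not form a submodule of the dual, so that they cannot be located by prime ideals. Our substitute is a stability theorem (Proposition \ref{stable}): ergodicity of a central element of a nilpotent normal subgroup persists under perturbations which are small in the profinite topology of $\Ga$. Its proof uses $p$-adic filtrations and the Artin--Rees property. We combine it with an argument on directions in an abelian quotient of $\Ga$, which is in the spirit of the geometric invariants of Bieri--Strebel \cite{BS} and Brookes--Groves \cite{BrG}. The idea of correcting an automorphism by a power of another, one step of a central series at a time, comes from \cite{Ra1}.

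\section{Lie quotients and modules}

The purpose of this section is to pass from compact groups to modules. We use the dual criterion for ergodicity \cite[Theorem 2.1]{Be}: $\Ga$ is ergodic on $K$ if and only if no non-trivial irreducible representation of $K$ has a finite orbit up to equivalence.

By a $\Ga$-module we mean a left $\Z\Ga$-module. We say that $\ga$ is \emph{ergodic on} a module $M$ if $\ga^nm=m$ with $n\geq1$ implies $m=0$. For countable $M$ this is ergodicity on the compact dual group. The property passes to submodules and to extensions. A module is \emph{small} if it is finitely generated as an abelian group. We use throughout that the integral group ring of a polycyclic-by-finite group is Noetherian \cite{H1}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $L$ is a closed normal invariant subgroup of $K$ and $\ga$ is ergodic on $L$ and on $K/L$, then $\ga$ is ergodic on $K$.
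\item[(ii)] If $\Ga$ is ergodic on a compact Lie group $T$, then $T$ is a torus, possibly trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi$ be an irreducible representation fixed by $\ga^n$ up to equivalence. Then $\ga^n$ permutes the finitely many constituents of $\pi|_L$, so they are trivial. Hence $\pi$ is a representation of $K/L$, and so it is trivial.

(ii) A finite group, or a compact connected semisimple Lie group, has only finitely many irreducible representations of each dimension. So it admits no ergodic action unless it is trivial. Apply this first to the group of components of $T$, and then to the quotient of $T$ by its centre.
\end{proof}

We say that $K$ \emph{has no Lie quotient} if there is no proper closed normal \emph{invariant} subgroup $L$ for which $K/L$ is a Lie group. Recall that every neighbourhood of $e$ in $K$ contains a closed normal subgroup $U$, not necessarily invariant, such that $K/U$ is a Lie group.

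\begin{lemma}\label{core}
Let $L$ be a closed normal subgroup of $K$, and let $L'$ be a closed normal subgroup of $L$ such that $L/L'$ is a Lie group. Put $L''=\bigcap_{x\in K}xL'x^{-1}$. Then $L/L''$ is a Lie group.
\end{lemma}

\begin{proof}
As $L/L'$ has no small subgroups, we have $L\cap U\subset L'$ for a sufficiently small $U$ as above. Since $L\cap U$ is normal in $K$, it lies in $L''$, and $L/(L\cap U)$ is a Lie group.
\end{proof}

\begin{lemma}\label{K0}
If $K$ satisfies the DCC, there is a smallest closed normal invariant subgroup $K_0$ such that $K/K_0$ is a Lie group. The group $K_0$ has no Lie quotient.
\end{lemma}

\begin{proof}
The family of subgroups in question is closed under finite intersections, so $K_0$ exists. Let $K_0/L'$ be an invariant Lie quotient of $K_0$. By Lemma \ref{core} we may shrink $L'$ to a closed invariant subgroup which is normal in $K$ and still has a Lie quotient in $K_0$. Then $K/L'$ is a Lie group, and so $L'=K_0$.
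\end{proof}

Below, $[K,L]$ denotes the closed subgroup generated by the commutators.

\begin{lemma}\label{comm}
If $K$ has no Lie quotient and $L$ is a closed normal invariant subgroup, then $[K,L]$ has no Lie quotient.
\end{lemma}

\begin{proof}
Let $[K,L]/L'$ be an invariant Lie quotient. By Lemma \ref{core} we may assume that $L'$ is normal in $K$, and then that $L'$ is trivial. Now $[K,L]$ is a Lie group, so it meets trivially some closed normal subgroup $U$ with $K/U$ a Lie group. As $[U,L]\subset U\cap[K,L]$, the centralizer of $L$ contains $U$. This centralizer is closed, normal and invariant, so it is all of $K$. Thus $[K,L]$ is trivial.
\end{proof}

\begin{proposition}\label{red}
Suppose that $K$ satisfies the DCC and has no Lie quotient. Then there is a finitely generated $\Ga$-module $M$, with no non-zero small submodule, such that every $\ga\in\Ga$ which is ergodic on $M$ is ergodic on $K$.
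\end{proposition}

\begin{proof}
We may assume that $K$ is non-trivial. By the DCC we may also assume the result for proper closed invariant subgroups of $K$. In view of Lemmas \ref{basic} and \ref{comm}, it is enough to find a closed normal invariant subgroup $L$ with $[K,L]\neq K$ for which the conclusion holds for $K/[K,L]$. We then take the direct sum of the two modules.

If $[K,K]\neq K$, take $L=K$ and the dual module of $K/[K,K]$. It is Noetherian, and its small submodules correspond to invariant Lie quotients.

Suppose that $[K,K]=K$. Then $K$ has a closed normal subgroup $U$ such that $K/U$ is either a non-abelian finite simple group or a connected simple Lie group with trivial centre. Let $X$ be the $\Ga$-orbit of $U$, and let $L$ be the intersection of its members. By Goursat's lemma,
$$K/L\simeq\prod_{V\in X}K/V .$$
The set $X$ is infinite because $K$ has no Lie quotient. Hence the permutation module $\F_2[X]$ has no non-zero small submodule.

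Let $\ga$ be ergodic on $\F_2[X]$, so that it has no finite orbit in $X$. Let $\pi$ be an irreducible representation of $K/[K,L]$ fixed by $\ga^n$ up to equivalence. Since $L/[K,L]$ is central, $\pi\otimes\overline\pi$ is a representation of the product above. It is non-trivial on only finitely many factors. The set of these factors is $\ga^n$-invariant, hence empty. So $\pi$ takes scalar values, and it is trivial because $[K,K]=K$.
\end{proof}

\section{Stable ergodicity}

In this section $N$ is a finitely generated nilpotent group. We show that, for modules which are finitely generated over $\Z N$, ergodicity of suitable elements survives perturbation.

For a prime $p$ and a subgroup $N_1$ of finite index in $N$, let $I=I(p,N_1)$ be the ideal of $R=\Z N_1$ generated by $p$ and the elements $x-1$ with $x\in N_1$. We need two classical facts.
\begin{enumerate}
\item[(A)] If $M'$ is a submodule of a finitely generated $R$-module $M$, then for each $k$ there is an $n$ with $M'\cap I^nM\subset I^kM'$. This is the Artin--Rees property. It holds because $I$ has a centralizing sequence of generators \cite[4.2.7]{MR}.
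\item[(B)] Let $J$ be a principal ideal domain and $M$ a finitely generated $JN$-module. Then there are a free $J$-submodule $F$ and a non-zero $\lam\in J$ such that every element of $M/F$ is killed by a power of $\lam$ \cite{H2}.
\end{enumerate}
If $M$ in (B) is torsion-free over $J$, it embeds in $F[\lam^{-1}]$. Thus $\bigcap_n\varpi^nM=0$ for every prime $\varpi$ of $J$ which does not divide $\lam$.

Call a finitely generated $R$-module $M$ \emph{separated} if $\bigcap_nI^nM=0$. By (A), this holds exactly when $M$ has no non-zero submodule $W$ with $IW=W$. Consequently $M$ is separated if it has a decreasing sequence of submodules, beginning with $M$, with zero intersection and separated successive quotients. Separation is retained when $N_1$ is made smaller.

The next lemma is a form of Segal's residual nilpotence theorem \cite{Se1}. We include a proof.

\begin{lemma}\label{sep}
Let $M$ be a finitely generated $N$-module.
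\begin{enumerate}
\item[(i)] If $pM=0$, then $M$ is separated for $I(p,N_1)$ for some $N_1$.
\item[(ii)] If $M$ is torsion-free over $\Z$, then the same holds for some prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the Hirsch length of $N$. If $N$ is finite, take $N_1$ trivial. Otherwise choose a central element $z$ of infinite order, and let $J=\F_p[z,z^{-1}]$. The $J$-torsion submodule $M'$ is finitely generated over $\Z N$, so it is killed by a non-zero element of $J$. Since proper quotients of $J$ are finite, $M'$ is a module over $N/\langle z^k\rangle$ for some $k\geq1$.

Put $M''=M/M'$, and choose a prime $\varpi$ of $J$ with $\bigcap_n\varpi^nM''=0$. All the quotients $\varpi^nM''/\varpi^{n+1}M''$ are isomorphic to $M''/\varpi M''$, on which $z$ again acts with finite order. By induction there is an $N_1$ for which $M'$ and $M''/\varpi M''$ are both separated. Then $M''$ is separated, and hence so is $M$.

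(ii) Choose $p$ with $\bigcap_np^nM=0$. Each $p^nM/p^{n+1}M$ is isomorphic to $M/pM$, so (i) applies.
\end{proof}

On a separated module put $v(m)=\sup\{n\mid m\in I^nM\}$. This is finite for $m\neq0$. An additive map $S\colon M\to M$ is \emph{bounded below} if there is a constant $c$ such that
$$v(Sm)<v(m)+c\qquad\text{for all }m\neq0 .$$
Such maps are injective, and they are closed under composition.

\begin{lemma}\label{below}
Every injective $R$-endomorphism $S$ of a separated finitely generated $R$-module $M$ is bounded below.
\end{lemma}

\begin{proof}
We first note that ${\rm gr}\,R=\bigoplus_nI^n/I^{n+1}$ is Noetherian (compare \cite{Qu}). For $x$ in the $j$-th term of the lower central series of $N_1$, consider the class of $x-1$ in $I^j/I^{j+1}$. These classes, together with the class of $p$ in $I/I^2$, span a finite-dimensional Lie subalgebra over $\F_p$. This subalgebra generates ${\rm gr}\,R$. So ${\rm gr}\,R$ is a quotient of its enveloping algebra, which is Noetherian.

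Let $M'=SM$. The graded module $\bigoplus_n(M'\cap I^nM)/(M'\cap I^{n+1}M)$ is a submodule of the finitely generated module $\bigoplus_nI^nM/I^{n+1}M$. It is therefore generated in degrees at most $c$, for some $c$. For $n\geq c$ this gives
$$M'\cap I^nM\subset I^{n-c}M'+(M'\cap I^{n+1}M).$$
Iterating, we may replace $n+1$ by any larger exponent. Then (A) yields
$$M'\cap I^nM\subset I^{n-c}M'=S(I^{n-c}M).$$
As $S$ is injective, $v(Sm)\leq v(m)+c$ for all $m\neq0$.
\end{proof}

We give $\Ga$ its profinite topology, in which the cosets of subgroups of finite index form a base.

\begin{definition}
An element $\ga\in\Ga$ is \emph{stably ergodic} on a $\Ga$-module $M$ if every positive power of $\ga$ has a neighbourhood consisting of elements ergodic on $M$.
\end{definition}

This property passes to positive powers of $\ga$ and to extensions of modules.

\begin{proposition}\label{stable}
Let $N$ be a normal subgroup of $\Ga$, and let $M$ be a $\Ga$-module which is finitely generated over $\Z N$. If $z$ is central in $N$ and ergodic on $M$, then $z$ has a neighbourhood in $\Ga$ consisting of stably ergodic elements.
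\end{proposition}

\begin{proof}
The torsion subgroup of $M$ has finite exponent. So $M$ has a finite series of $\Ga$-submodules whose quotients are torsion-free or killed by a prime. Each quotient embeds, after multiplication by an integer, in $M$. Hence $z$ is ergodic on each of them, and we may assume that $M$ is itself torsion-free or killed by a prime.

Choose $p$ and $N_1$ by Lemma \ref{sep}. Shrinking $N_1$, we may assume that it is characteristic in $N$. Then $\Ga$ preserves each $I^nM$, and hence preserves $v$.

For $c\geq1$ consider the normal subgroup
$$\Ga(c)=\{h\in\Ga\mid(h-1)I^nM\subset I^{n+c}M\text{ for all }n\geq0\}.$$
We claim that it has finite index. Suppose that $h$ acts trivially on the finite groups $M/I^cM$ and $R/I^{c+1}$, on the second by conjugation. Expanding products of $n$ elements of $I$, we get $hrh^{-1}-r\in I^{n+c}$ for all $r\in I^n$. The identity
$$(h-1)(rm)=(hrh^{-1}-r)hm+r(h-1)m$$
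now shows that $h\in\Ga(c)$, which proves the claim.

If $M$ is torsion-free, Lemma \ref{below} provides $c_0\geq1$ with $v(pm)<v(m)+c_0$ for all $m\neq0$. If $pM=0$, put $c_0=1$. Let $k$ be the index of $\Ga(c_0)$, and define
$$O=\{\ga\in\Ga\mid\ga^k-1\text{ is bounded below on }M\}.$$
The map $z^k-1$ is an injective $R$-endomorphism, so $z\in O$ by Lemma \ref{below}.

\emph{The set $O$ is open.} Let $\ga\in O$, with constant $c\geq1$, and let $\ga'\in\ga\Ga(c)$. Then $\ga'^k=\ga^kh$ with $h\in\Ga(c)$, and
$$(\ga'^k-1)m=(\ga^k-1)m+\ga^k(h-1)m .$$
For $m\neq0$, the value of $v$ is less than $v(m)+c$ on the first term and at least $v(m)+c$ on the second. So $\ga'\in O$.

\emph{The set $O$ is closed under positive powers.} It is enough to consider a prime exponent $\ell$. Let $\ga\in O$ and put $\beta=\ga^k$, which lies in $\Ga(c_0)$. If $\ell=p$ and $pM=0$, then $\beta^\ell-1=(\beta-1)^p$ is bounded below. In all other cases $v(\ell m)<v(m)+c_0$ for $m\neq0$. Indeed, for $\ell\neq p$ we have $v(\ell m)=v(m)$, since $p$ kills $I^nM/I^{n+1}M$. Now write
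$$\beta^\ell-1=(\ell+E)(\beta-1),\qquad E=\sum_{i=0}^{\ell-1}(\beta^i-1).$$
As $v(Em)\geq v(m)+c_0$, the map $\ell+E$ is bounded below. Hence so is $\beta^\ell-1$.

For $\ga\in O$ all the maps $\ga^{nk}-1$ with $n\geq1$ are therefore injective, so $\ga$ is ergodic. Since $O$ is open and closed under positive powers, its elements are stably ergodic.
\end{proof}

A non-zero module is \emph{uniform} if any two of its non-zero submodules meet non-trivially. Every Noetherian module contains a finite direct sum of uniform submodules which is \emph{essential}, that is, which meets every non-zero submodule non-trivially.

\begin{proposition}\label{fitting}
Let $N$ be a normal subgroup of $\Ga$, and let $M$ be a $\Ga$-module which is finitely generated over $\Z N$. Suppose that every non-zero element of $M$ has an infinite $N$-orbit. Then some element of $N$ is stably ergodic on $M$.
\end{proposition}

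\begin{proof}
We use induction on the Hirsch length of $N$. If $N$ is finite, then $M=0$. Otherwise the centre $A$ of $N$ is infinite. The elements of $M$ with finite $A$-orbit form a finitely generated $N$-module. They are therefore all fixed by $B=\{a^j\mid a\in A\}$ for some $j\geq1$. Note that $B$ is infinite and normal in $\Ga$.

Let $\mathfrak b$ be the augmentation ideal of $\Z B$, and put $M_i=\{m\in M\mid\mathfrak b^im=0\}$. These are $\Ga$-submodules, and $M_r=M_{r+1}$ for some $r\geq1$. Multiplication by a finite set of generators of $\mathfrak b^i$ embeds $M/M_i$, as an $N$-module, in a finite direct sum of copies of $M$. We draw two conclusions.

First, $M''=\bigoplus_{i=1}^rM_i/M_{i-1}$ is a $\Ga/B$-module with no non-zero finite $N$-orbit. By induction, some $g\in N$ is stably ergodic on $M''$.

Second, $M'=M/M_r$ has no non-zero finite $B$-orbit. Indeed, an element with finite $B$-orbit has finite $A$-orbit, so the embedding shows that it is fixed by $B$. It then lies in $M_{r+1}/M_r=0$.

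We next find $z\in B$ which is ergodic on $M'$. Let $U_1\oplus\dots\oplus U_s$ be an essential sum of uniform $N$-submodules of $M'$. Let $B_i$ be the set of elements of $B$ which are not ergodic on $U_i$. The periodic vectors of a central element form an $N$-submodule. So uniformity shows that finitely many elements of $B_i$ always have a common non-zero periodic vector. Hence $B_i$ is a subgroup, and it has infinite index because $M'$ has no non-zero finite $B$-orbit. Choose $z\in B$ outside all the $B_i$. Its submodule of periodic vectors meets $\bigoplus U_i$ trivially, so $z$ is ergodic on $M'$.

By Proposition \ref{stable} there is a normal subgroup $\Ga_1$ of finite index $k$ such that $z\Ga_1$ consists of elements which are stably ergodic on $M'$. The element $zg^k$ lies in $z\Ga_1$. It is also stably ergodic on $M''$, since it has the same image as $g^k$ in $\Ga/B$. Hence it is stably ergodic on $M$.
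\end{proof}

\section{Polycyclic groups}

In this section we prove the main theorem. We begin with the part of a module which is not finitely generated over a given normal subgroup.

\begin{proposition}\label{dir}
Let $\Ga$ be polycyclic, and let $N$ be a normal subgroup with $\Ga/N\simeq\Z^d$. Let $M$ be a finitely generated $\Ga$-module which has no non-zero $\Ga$-submodule finitely generated over $\Z N$. Then there are finitely many non-zero homomorphisms $\varphi_j\colon\Ga\to\Z$ such that every $\ga$ with $\varphi_j(\ga)\neq0$ for all $j$ is ergodic on $M$.
\end{proposition}

\begin{proof}
We may assume that $M\neq0$, so that $d\geq1$. Write $\bar\ga$ for the image of $\ga$ in $\Z^d$. Let $U_1\oplus\dots\oplus U_s$ be an essential sum of uniform $\Ga$-submodules. For $m\in M$, let $U_j(m)$ be the projection to $U_j$ of $\Z\Ga m\cap\bigoplus_iU_i$. Put
$$S_j=\{\bar\ga\mid\ga m=m\text{ for some }m\text{ with }U_j(m)\neq0\}.$$
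If $\ga$ is not ergodic, then a positive multiple of $\bar\ga$ lies in some $S_j$. It is therefore enough to show that no $S_j$ spans $\Q^d$.

Suppose that $\ga_im_i=m_i$ and $U_j(m_i)\neq0$ for $1\leq i\leq d$, where $\bar\ga_1,\dots,\bar\ga_d$ are linearly independent. By uniformity, $U=\bigcap_iU_j(m_i)$ is a non-zero $\Ga$-submodule. It is a subquotient of each $\Z\Ga m_i$. Let $\Da_i$ consist of the elements of $\Ga$ whose image lies in the rational span of $\bar\ga_{i+1},\dots,\bar\ga_d$. Thus $\Da_0=\Ga$, $\Da_d=N$ and $\Da_{i-1}/\Da_i\simeq\Z$.

We show by induction that $U$ is finitely generated over $\Z\Da_i$. This holds for $i=0$. If it holds for $i-1$, lift a finite generating set to $\Z\Ga m_i$. We see that $U$ is a subquotient of a $\Da_{i-1}$-module generated by finitely many vectors $\delta m_i$ with $\delta\in\Ga$. The vector $\delta m_i$ is fixed by $\delta\ga_i\delta^{-1}$, which lies in $\Da_{i-1}$ but not in $\Da_i$. The group generated by this element and $\Da_i$ has finite index in $\Da_{i-1}$. Hence $\Z\Da_{i-1}\delta m_i$ is finitely generated over $\Z\Da_i$. As this ring is Noetherian, $U$ is finitely generated over it too.

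For $i=d$ we obtain a contradiction to the hypothesis on $M$.
\end{proof}

For tori the question is one of linear algebra. The following is essentially contained in \cite{BG}.

\begin{lemma}\label{torus}
Let a polycyclic-by-finite group $\Ga$ act on a torus $T$, ergodically on every invariant subtorus. Then there are a normal subgroup $\Ga_0$ of finite index and finitely many non-zero homomorphisms $\psi_i\colon\Ga_0\to\Z$ such that every $\ga\in\Ga_0$ with $\psi_i(\ga)\neq0$ for all $i$ is ergodic on $T$.
\end{lemma}

\begin{proof}
Put $V=\hat T\otimes\Q$. By the Lie--Kolchin--Mal'cev theorem, a normal subgroup $\Ga_0$ of finite index is triangular in some basis of $V\otimes\C$. Let $\chi_i$ be its diagonal characters.

Suppose that some $\chi_i$ has finite image. It occurs in a composition factor $V'/V''$ of the $\Q\Ga$-module $V$. By Clifford's theorem this factor is semisimple over $\Ga_0$, and it remains so over $\C$. So the kernel of $\chi_i$ fixes a non-zero vector in $(V'/V'')\otimes\C$, and hence one in $V'/V''$. The annihilator of $\hat T\cap V''$ is an invariant subtorus whose dual is a lattice in $V/V''$. This dual has a non-zero finite orbit, contrary to the hypothesis.

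Thus each $\chi_i(\Ga_0)$ is an infinite finitely generated abelian group. Let $\psi_i$ be $\chi_i$ followed by a surjection onto $\Z$. If $\psi_i(\ga)\neq0$ for all $i$, then no eigenvalue of $\ga$ is a root of unity.
\end{proof}

\begin{theorem}\label{main}
Let an infinite polycyclic-by-finite group $\Ga$ act on a compact group $K$ with the DCC. Let $T=K/K_0$ be the largest invariant Lie quotient. Then some coset of a subgroup of finite index in $\Ga$ consists of automorphisms which are ergodic on $K_0$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(1)] some element of $\Ga$ is ergodic on $K$;
\item[(2)] some element of $\Ga$ is ergodic on $T$;
\item[(3)] $T$ is a torus, possibly trivial, and $\Ga$ is ergodic on every invariant subtorus of $T$;
\item[(4)] some coset of a subgroup of finite index in $\Ga$ consists of automorphisms which are ergodic on $K$.
\end{enumerate}
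\end{theorem}

\begin{proof}
The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (2) are clear. If (2) holds, then $T$ is a torus by Lemma \ref{basic}, and some $\ga$ has no root of unity as an eigenvalue on $\hat T$. This $\ga$ is ergodic on every invariant subtorus, which gives (3). The first assertion of the theorem is the implication (3) $\Rightarrow$ (4) for $K_0$, which has no Lie quotient. So it remains to prove that implication.

Assume (3). By Lemma \ref{K0} and Proposition \ref{red}, there is a finitely generated $\Ga$-module $M$ without non-zero small submodules such that ergodicity of an element on $M$ implies its ergodicity on $K_0$.

By Mal'cev's theorem (see \cite{Se2}), $\Ga$ has a normal subgroup $\Ga_0$ of finite index which is an extension of a nilpotent group by a free abelian group. Shrinking it, we may assume that it is also as in Lemma \ref{torus}. Let $N$ be the intersection of the kernels of all homomorphisms $\Ga_0\to\Z$. Then $N$ is nilpotent and $\Ga_0/N$ is free abelian. As a $\Ga_0$-module, $M$ is still finitely generated and has no non-zero small submodule.

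Let $M_1$ be the largest $\Ga_0$-submodule of $M$ which is finitely generated over $\Z N$. It exists because $M$ is Noetherian, and $M/M_1$ satisfies the hypothesis of Proposition \ref{dir}. That proposition and Lemma \ref{torus} give finitely many non-zero homomorphisms $\varphi_j\colon\Ga_0\to\Z$ such that every element outside their kernels is ergodic on both $M/M_1$ and $T$.

The elements of $M_1$ with finite $N$-orbit form a $\Ga_0$-submodule. It is finitely generated over $\Z N$, hence small, hence zero. By Proposition \ref{fitting}, there are $g\in N$ and a subgroup $\Ga_1$ of finite index in $\Ga_0$ such that every element of $g\Ga_1$ is ergodic on $M_1$.

The image of $g\Ga_1$ in $\Ga_0/N$ is a subgroup of finite index. So we can choose $\ga\in g\Ga_1$ with $\varphi_j(\ga)\neq0$ for all $j$. Take an integer $n\geq1$ larger than all the $|\varphi_j(\ga)|$, and put
$$\Ga_2=\{h\in\Ga_1\mid\varphi_j(h)\in n\Z\text{ for all }j\}.$$
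Every element of $\ga\Ga_2$ is ergodic on $M_1$, on $M/M_1$ and on $T$. It is therefore ergodic on $K_0$, and on $K$ by Lemma \ref{basic}.
\end{proof}

\begin{corollary}\label{td}
Let a polycyclic-by-finite group $\Ga$ act ergodically on a compact group $K$ with the DCC. If $K/[K,K]$ is totally disconnected, then $\Ga$ contains an ergodic automorphism. In particular this holds for every ergodic expansive action on a totally disconnected compact group.
\end{corollary}

\begin{proof}
If $\Ga$ is finite, then $K$ is trivial. Otherwise $T$ is a torus by Lemma \ref{basic}. It is a quotient of $K/[K,K]$, so it is trivial.
\end{proof}

Unlike the case of $\Z^d$, the non-ergodic elements need not be confined to finitely many subgroups of infinite index.

\begin{example}\label{sol}
Let $\Ga=\Z^2\rtimes\langle t\rangle$, where $t$ acts by a hyperbolic matrix, and let $K$ be the dual of $\F_2[\Ga/\langle t\rangle]$. This action is ergodic and expansive, and no conjugate of $t$ is ergodic. A subgroup which contains two distinct conjugates of $t$ has finite index. So the non-ergodic elements cannot be covered by finitely many subgroups of infinite index.
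\end{example}

\section{Nilpotent groups}

In this section we show that the phenomenon of Example \ref{sol} does not occur for nilpotent groups. The reason is that the module $M_1$ in the proof of Theorem \ref{main} is then zero.

We use the Gabriel--Rentschler Krull dimension \cite[Chapter 6]{MR}. For a Noetherian module $W$ of Krull dimension at most $\delta$, let $\ell_\delta(W)$ be the number of factors of dimension $\delta$ in a critical composition series. This number is finite, it is additive on exact sequences, and it is positive exactly when $W$ has dimension $\delta$. It does not change when $W$ is twisted by an automorphism of the ring.

\begin{proposition}\label{small}
Let $\Ga$ be a finitely generated nilpotent group, and let $N$ be a normal subgroup on which every homomorphism $\Ga\to\Z$ vanishes. Then every $\Ga$-module $M$ which is finitely generated over $\Z N$ is small.
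\end{proposition}

\begin{proof}
We use induction on the Hirsch length of $N$, the case of finite $N$ being clear. If $N$ is infinite, so is $N/[\Ga,N]$, since $\Ga$ is nilpotent. Hence there is a surjection $\varphi\colon N\to\Z$ which is invariant under conjugation by $\Ga$. Its kernel $N'$ is normal in $\Ga$. It suffices to show that $M$ is finitely generated over $\Z N'$.

Choose $t\in N$ with $\varphi(t)=1$. Let $R^+$ be the subring of $\Z N$ spanned by the elements $x$ with $\varphi(x)\geq0$. By a \emph{lattice} we mean a finitely generated $R^+$-submodule of $M$ which generates $M$ over $\Z N$. Since $\Ga$ normalizes $R^+$, it permutes the lattices. Any two lattices $L$ and $L'$ satisfy $t^nL\subset L'\subset t^{-n}L$ for large $n$.

Fix a lattice $L$ and suppose that $tL\neq L$. Then $L/tL$ is a non-zero finitely generated $\Z N'$-module, say of Krull dimension $\delta$. Each $t^jL/t^{j+1}L$ is a twist of it. So the quotient of any two nested lattices is a Noetherian $\Z N'$-module of dimension at most $\delta$. For lattices $L_1$ and $L_2$ we may therefore define
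$$[L_1:L_2]=\ell_\delta(L_1/L_3)-\ell_\delta(L_2/L_3),$$
where $L_3$ is any lattice contained in both. This does not depend on $L_3$, and
$$[L_1:L_2]+[L_2:L_4]=[L_1:L_4],\qquad[\ga L_1:\ga L_2]=[L_1:L_2]$$
for all lattices $L_4$ and all $\ga\in\Ga$. Hence $\ga\mapsto[L:\ga L]$ is a homomorphism $\Ga\to\Z$. It is positive at $t\in N$, contrary to the hypothesis.

Thus $tL=L$, and so every lattice equals $M$. The same argument applies to $-\varphi$. Let $W$ be the $\Z N'$-span of a finite set of generators of $M$ over $\Z N$. We have shown that
$$M=\sum_{j\geq0}t^jW=\sum_{j\leq0}t^jW .$$
So for some $r$ we have $t^{-1}W\subset\sum_{j=0}^rt^jW$ and $tW\subset\sum_{j=-r}^0t^jW$. Then $\sum_{j=-r}^rt^jW$ is invariant under $t$ and $t^{-1}$. It therefore equals $M$, and it is finitely generated over $\Z N'$.
\end{proof}

\begin{theorem}\label{nil}
Let a finitely generated nilpotent group $\Ga$ act ergodically on a compact group $K$ with the DCC. Then there are finitely many non-zero homomorphisms $\varphi_j\colon\Ga\to\Z$ such that every $\ga\in\Ga$ outside their kernels is ergodic on $K$.
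\end{theorem}

\begin{proof}
We may assume that $\Ga$ is infinite. Let $T=K/K_0$, and let $M$ be the module given by Proposition \ref{red} for $K_0$. Let $N$ be the intersection of the kernels of all homomorphisms $\Ga\to\Z$. By Proposition \ref{small}, no non-zero $\Ga$-submodule of $M$ is finitely generated over $\Z N$. So Proposition \ref{dir} gives finitely many non-zero homomorphisms outside whose kernels every element is ergodic on $K_0$.

The group $T$ is a torus by Lemma \ref{basic}. By the finite-dimensional theorem of \cite{Ra1}, some element of $\Ga$ is ergodic on $T$. Hence Lemma \ref{torus} applies. Since $\Ga$ is nilpotent, a non-zero multiple of each homomorphism $\psi_i\colon\Ga_0\to\Z$ of that lemma extends to $\Ga$. An element outside the kernels of these extensions has a positive power which is ergodic on $T$, and so it is itself ergodic on $T$. Lemma \ref{basic} completes the proof.
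\end{proof}

Every action has a closed normal invariant subgroup $C$ such that $\Ga$ is ergodic on $C$ and distal on $K/C$ \cite[Proposition 2.1]{RS}. The next result identifies $C$ in terms of one automorphism. For the actions it covers, it contains both local to global correspondences of \cite{Ra1}: the case $C=K$ is the one for ergodicity, and the case where every element is distal is the one for distality.

\begin{corollary}\label{nub}
Let a finitely generated virtually nilpotent group $\Ga$ act on a compact group $K$ with the DCC. Then there is a $\ga\in\Ga$ such that $C$ is the largest closed $\ga$-invariant subgroup of $K$ on which $\ga$ is ergodic. In particular, if $\Ga$ is ergodic, then it contains an ergodic automorphism.
\end{corollary}

\begin{proof}
If $\Ga$ is finite, then $C$ is trivial, so suppose that $\Ga$ is infinite. The largest invariant Lie quotient of $C$ is a torus, and a nilpotent subgroup of finite index in $\Ga$ is ergodic on it. By \cite{Ra1}, condition (2) of Theorem \ref{main} holds for $C$. So some $\ga$ is ergodic on $C$. This $\ga$ is distal on $K/C$. A distal automorphism is not ergodic on any non-trivial closed subgroup that it preserves \cite{Ra1}. Hence every closed subgroup on which $\ga$ is ergodic has trivial image in $K/C$.
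\end{proof}

\section{Groups which are not virtually nilpotent}

In this section we show that the last assertion of Corollary \ref{nub} characterizes virtually nilpotent groups within a wide class. Call a $\Ga$-module \emph{exceptional} if it has no non-zero finite $\Ga$-orbit and no element of $\Ga$ is ergodic on it.

\begin{lemma}\label{exc}
A group $\Ga$ has a finitely generated exceptional module in each of the following cases:
\begin{enumerate}
\item[(i)] a quotient of $\Ga$, or a subgroup of finite index, has one;
\item[(ii)] some finitely generated $\Ga$-module has an exceptional submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case of a quotient is clear. If $M$ is such a module for a subgroup $\Ga_0$ of finite index, induce it to $\Ga$. The induced module is finitely generated. Over the normal core of $\Ga_0$ it is a direct sum of twists of $M$, so it has no non-zero finite orbit. Every element of $\Ga$ has a positive power in $\Ga_0$, and so has a non-zero periodic vector in $M$.

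(ii) Let $M'\subset M$ be the exceptional submodule. Factor out a submodule which is maximal among those meeting $M'$ trivially. We may then assume that $M'$ is essential in $M$. The vectors with finite orbit form a submodule which meets $M'$ trivially, so this submodule is zero.
\end{proof}

\begin{theorem}\label{conv}
Let $\Ga$ be a finitely generated group which is virtually solvable or non-amenable. The following are equivalent:
\begin{enumerate}
\item[(1)] every ergodic finitely generated action of $\Ga$ on a compact group contains an ergodic automorphism;
\item[(2)] the same holds for actions on compact abelian groups;
\item[(3)] $\Ga$ is virtually nilpotent.
\end{enumerate}
\end{theorem}

By the Tits alternative the theorem applies to all finitely generated linear groups. By Gromov's theorem, (3) means that $\Ga$ has polynomial growth.

\begin{proof}
Corollary \ref{nub} gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is trivial. Assuming that $\Ga$ is not virtually nilpotent, we construct a finitely generated exceptional module.

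\medskip
\noindent{\bf Case (i):} $\Ga$ is non-amenable. By Bartholdi \cite{Ba}, there are a finite field $F$, an integer $n$ and an injective homomorphism of modules $(F\Ga)^{n+1}\to(F\Ga)^n$. Iterating it, we find a free submodule of countably infinite rank in $(F\Ga)^n$. Hence every countable $F\Ga$-module embeds in a quotient of $(F\Ga)^n$. The module $\bigoplus_{\ga\in\Ga}F[\Ga/\langle\ga\rangle]$ is exceptional, because cyclic subgroups have infinite index. So Lemma \ref{exc} applies.

\medskip
Now let $\Ga$ be virtually solvable. By a theorem of Groves \cite{Gr}, in the form given by Breuillard \cite{Br}, a subgroup of finite index maps to the affine group of some field $F$ with an image which is not virtually nilpotent. By Lemma \ref{exc} we may assume that $\Ga$ is this image. Its elements are then maps $x\mapsto\lam x+b$. Since $\Ga$ is finitely generated and not virtually abelian, it contains a non-trivial translation $x\mapsto x+b_0$ and an element whose multiplier $\lam_0$ is not a root of unity.

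\medskip
\noindent{\bf Case (ii):} $F$ has characteristic zero. The coefficients of the elements of $\Ga$, together with $b_0^{-1}$, lie in a finitely generated subring of $F$. This ring has a homomorphism to a number field under which $\lam_0$ does not become a root of unity. Indeed, if $\lam_0$ is algebraic, any homomorphism to a number field will do. Otherwise $\lam_0$ can be specialized to all but finitely many integers. So we may assume that $F$ is a number field.

As in the solvable example of \cite{Ra1}, let $\Ga$ act on $F\oplus\Q$ by $(x,s)\mapsto(\lam x+bs,s)$. Let $M$ be the submodule generated by a $\Q$-basis. Every element of $\Ga$ has the eigenvalue $1$, and so it fixes a non-zero vector of $M$. A vector with $s\neq0$ has an infinite orbit under the translations. A vector $(x,0)$ with $x\neq0$ has an infinite orbit because of $\lam_0$. Thus $M$ is exceptional.

\medskip
\noindent{\bf Case (iii):} $F$ has characteristic $p$. The translations in $\Ga$ form an infinite $\F_p$-subspace $A$ of $F$. Choose linearly independent elements $a_1,a_2,\dots$ of $A$, and let $A_i$ be the span of $a_1,\dots,a_i$. Fix a prime $q\equiv1\pmod p$. Choose characters $\chi_i\colon A_i\to\F_q^\times$ which are trivial on $A_{i-1}$ and non-trivial at $a_i$. The corresponding idempotents $e_i\in\F_q[A_i]$ satisfy $e_ie_j=0$ for $i\neq j$.

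An element of $\Ga$ whose multiplier is algebraic over $\F_p$ has finite order, so it is not ergodic on any non-zero module. Enumerate the other elements as $\ga_1,\ga_2,\dots$, with multipliers $\lam_1,\lam_2,\dots$.

Fix $i$. The fields $\F_p(\lam_i^{p^k})$ decrease, and their intersection is $\F_p$. It follows that $a_1,\dots,a_{i+1}$ are linearly independent over $\F_p(\lam_i^n)$ for some $n=p^k$. To see this, note that the dimension of the space of relations among them is eventually constant in $k$. From then on its reduced echelon basis is constant, so this basis has entries in $\F_p$ and must be empty.

Thus $B_i=\bigoplus_{j\in\Z}\lam_i^{nj}A_i$ is a direct sum, and it has infinite index in $A$. The character $\chi_i$ extends to a character of $H_i=B_i\rtimes\langle\ga_i^n\rangle$ which is trivial on $\ga_i^n$. Let $M_i$ be the $\F_q\Ga$-module induced from this character, with canonical generator $m_i$. Then $\ga_i^nm_i=m_i$ and $e_im_i=m_i$. As $H_i$ has infinite index, $M_i$ has no non-zero finite orbit. Hence $\bigoplus_iM_i$ is exceptional.

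Finally, let $m=(m_i)\in\prod_iM_i$. For $j\neq i$ we have $e_im_j=e_ie_jm_j=0$, so $e_im=m_i$. The cyclic module generated by $m$ therefore contains $\bigoplus_iM_i$, and Lemma \ref{exc} applies.
\end{proof}

The same constructions show that the results of Section 4 do not extend from polycyclic groups to finitely generated metabelian groups.

\begin{example}
Let $\Ga$ be the group of maps $x\mapsto2^nx+b$ with $n\in\Z$ and $b\in\Z[1/2]$. The module $\Z[1/2]\oplus\Z$ of Case (ii) is Noetherian and exceptional, and it has no non-zero small submodule. So its dual satisfies the DCC and has no Lie quotient, but $\Ga$ contains no ergodic automorphism of it.

For the lamplighter group $(\Z/p\Z)\wr\Z$, Case (iii) gives an ergodic expansive action on a totally disconnected compact group with no ergodic automorphism. This is in contrast with Corollary \ref{td}.
\end{example}

\end{document}
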